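\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{lmodern}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{On embedding graphical small cancellation groups into Hadamard spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every finitely generated group defined by a family of finite
graphs with the $1/8$ graphical small cancellation condition embeds
coarsely into a complete CAT(0) space. For the monster groups which contain
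expanders isometrically, the embedding can be made quasi-isometric up to a
logarithm. We also prove that such a group embeds coarsely into Hilbert
space if and only if its defining graphs do.
\end{abstract}

This paper is about the large-scale geometry of the groups produced by
Gromov's graphical small cancellation theorem~\cite{G3,Oll}. We show that
they fit inside spaces of non-positive curvature, whatever the graphs used
to build them.

Given a graph labelled by the generators of a free group, one may take as
relations the words read on its cycles. If no long word is read at two
different places, the graph embeds isometrically into the Cayley graph of
the resulting group~\cite{Oll}. The best known use of this is with an
infinite sequence of expanders~\cite{G3,Osa}. The group is then a
``monster'', which embeds coarsely neither into Hilbert space nor into any
simply connected complete manifold of non-positive curvature.

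For singular spaces of non-positive curvature much less is known. Gromov
asked in~\cite{G1} for obstructions to coarse embeddings into such spaces.
Eskenazis, Mendel and Naor~\cite{EMN} found a metric space which embeds
into none of them, and asked whether a finitely generated group can have
this property. The monsters are the obvious candidates. It is known that
the expanders used to define them do embed~\cite{G2,Kon}, but this says
nothing about the group, in which every edge may lie on translates of
infinitely many of these expanders, overlapping along arbitrarily large
trees.

We show that these overlaps create no obstruction. At every scale, the
group can be cut into parts each of which stays close to a single translate
of a single graph, with a multiplicity bounded by an absolute constant.
Embeddings of the graphs can then be assembled into an embedding of the
group. We assume nothing about the labelling beyond small cancellation. In
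particular it need not be random, and the sequence of graphs need not be
lacunary.

\section{Statement and discussion}

We use the vocabulary of~\cite{Oll}. Fix a finite set $S$ of letters, with
a fixed-point-free involution. In a \emph{labelled graph} each oriented
edge carries a letter, and reversing the edge inverts the letter. The graph
is \emph{reduced} if the edges leaving any given vertex carry distinct
letters. It defines the group $G$ generated by $S$ whose relations are the
words read on closed paths. We give $G$ the word metric $d$.

A \emph{piece} of a reduced labelled graph $\Gamma$ is a word with two
immersions into $\Gamma$ which do not differ by a label-preserving
automorphism of $\Gamma$. A path bearing such a word is also called a
piece. We say that $\Gamma$ satisfies $Gr'(\lambda)$ if every piece which
is a subpath of an embedded cycle $c$ has length less than
$\lambda\abs{c}$. This is the form of the condition used in~\cite{Gru,GS}.
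It is weaker than the one in~\cite{Oll,Osa}, and when $\Gamma$ is a
disjoint union of circles it is the classical condition $C'(\lambda)$.

A \emph{Hadamard space} is a complete CAT(0) space, of any dimension. A
\emph{coarse embedding} of a connected graph into a metric space is a
Lipschitz map $f$, defined on the vertices, such that
$d(f(x),f(y))\geq\rho(d(x,y))$ for some function $\rho$ tending to
infinity. A family of graphs embeds \emph{uniformly} if one Lipschitz
constant and one function $\rho$ serve for all of them.

\begin{thm}
\label{thm:main}
Let $\Gamma$ be a reduced graph labelled by the finite set $S$, whose
connected components $\Gamma_1,\Gamma_2,\ldots$ are finite and are not
trees. Suppose that $\Gamma$ satisfies $Gr'(\lambda)$ with
$\lambda\leq 1/8$. Then the group $G$ defined by $\Gamma$ has the following
properties.
\begin{enumerate}
\item It embeds coarsely into a Hadamard space.
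\item Suppose that $\lambda<1/8$ and that the ratio of the diameter of
$\Gamma_i$ to its girth is bounded. Then there are a Hadamard space $X$, a
map $f:G\to X$ and a constant $C\geq 2$ such that
\[
\frac{d(x,y)}{C\log d(x,y)}\leq d(f(x),f(y))\leq C\,d(x,y)
\]
whenever $d(x,y)\geq C$.
\item It embeds coarsely into Hilbert space if and only if the graphs
$\Gamma_i$ do so uniformly.
\end{enumerate}
\end{thm}

Osajda proved in~\cite{Osa} that for any $\lambda>0$, a sequence of finite
connected graphs of bounded degree, with girth tending to infinity and
bounded ratio of diameter to girth, has a subsequence admitting a
$Gr'(\lambda)$ labelling by a finite set. Taking expanders of logarithmic
girth, we get the following.

\begin{cor}
There is a finitely generated group whose Cayley graph contains a sequence
of expanders isometrically, and which maps to a Hadamard space with the
bounds of Theorem~\ref{thm:main}(2).
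\end{cor}

So a group may have compression exponent $1$ in a Hadamard space and no
coarse embedding at all into Hilbert space.

The theorem does not settle the question of~\cite{EMN} for all finitely
generated groups. What it shows is that graphical small cancellation, at
least with constant $1/8$, cannot provide an example. We did not reach the
constant $1/6$ of~\cite{Oll} (see Remark~\ref{rem:sixth}).

\medskip

The closest earlier result is that of Gromov~\cite{G2} and
Kondo~\cite{Kon}, who embed graphs of large girth into the Euclidean cones
over themselves. These cones are our building blocks. As for item~(3),
Arzhantseva and Osajda~\cite{AO,Osa} obtain the stronger conclusion of a
proper action on Hilbert space, when the graphs carry suitable systems of
walls.

Several parts of the proof have known sources. Gluing embeddings along a
partition of unity is a method of Dadarlat and Guentner~\cite{DG}. Building
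partitions from geodesics to a base point is standard in hyperbolic
geometry (see~\cite{Oz} for a relative version), and was used by
Sledd~\cite{Sle} to bound the Assouad--Nagata dimension of classical
$C'(1/6)$ groups. Our study of triangles follows Strebel~\cite{Str}. The
additional difficulty here is that geodesics may spread out inside an
expander. We deal with it by comparing geodesics only two at a time, and
then applying an inequality of Frankl~\cite{Fra} on pairs of finite sets.

\section{Idea of proof}

Call \emph{relators} the copies of the $\Gamma_i$ in the Cayley graph. Join
each vertex $x$ to the origin by a geodesic, and look at this geodesic at
distance $t$ from the origin, well before it reaches $x$. Write down a list
of at most four items, namely the vertex found there and the next three
relators along which the geodesic runs for more than two pieces.

If $x$ and $y$ are close, small cancellation forces their geodesics to
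bound a single row of faces. It follows that the lists of $x$ and $y$ have
an item in common. This item depends on the pair, and what we need is one
item which most of the time stays the same when $x$ is moved to a
neighbour.

To find it, consider all sets of at most four items which meet the list of
every point of the ball $B(x,s)$. This family of sets shrinks as $s$ grows.
Frankl's inequality says that it can do so at most $70$ times, however many
points the balls contain. So for a random $s$ it is very likely the same
for $x$ and for a neighbour of $x$, and any rule for picking an item out of
it gives a partition of unity.

Each function in this partition is supported near one vertex or one
relator. There are only finitely many kinds of relators of small girth, so
these have bounded diameter. A relator of large girth is a Lipschitz
retract of its neighbourhood, and the cone over it is CAT(0). We use the
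retraction as the angular coordinate in this cone and the partition of
unity as the radial one. Finally we take the product over all relators and
all scales.

\section{Proof (expanded version)}

From now on $\Gamma$ and $\lambda$ are as in the theorem. A \emph{relator}
is the image of a label-preserving map from some $\Gamma_i$ to the Cayley
graph of $G$. We quote two facts, valid under $Gr'(1/6)$. Both go back
to~\cite{Oll}, except for convexity. In the present generality they are
\cite[Lemma~2.15]{GS} and the graphical van Kampen lemma of~\cite{Gru}
(see also~\cite{GS}).
\begin{itemize}
\item[(a)] Every label-preserving map from $\Gamma_i$ to the Cayley graph
is an isometric embedding with convex image.
\item[(b)] Every closed path in the Cayley graph bounds a van Kampen
diagram in which the boundary of each face maps to an embedded cycle of a
relator, and each interior arc is a piece.
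\end{itemize}

We also use three direct consequences of the definitions. Since $\Gamma$ is
reduced, a non-trivial subpath of a piece is a piece. A non-trivial
immersed path lying in two distinct relators is a piece, since if its two
lifts to $\Gamma$ differed by an automorphism the relators would coincide.
Lastly, the word read on a shortest cycle of $\Gamma_i$ is not a piece, so
it determines $\Gamma_i$ up to isomorphism. As $S$ is finite, the number
\[
\Delta(g)=\text{largest diameter of a component of girth less than }g
\]
is therefore finite for every $g$ (we set $\Delta(g)=0$ if there is no such
component).

Let $o$ be the identity of $G$, and call $\abs{x}=d(o,x)$ the \emph{level}
of the vertex $x$. For each $x\neq o$ choose a neighbour of level
$\abs{x}-1$. This gives a geodesic $\gamma_x$ from $o$ to each $x$, and
$\gamma_x\cap\gamma_y$ is always a common initial segment. By~(a), a
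relator which meets $\gamma_x$ does so along a subpath.

\begin{defi}
A path is \emph{short} if it is a concatenation of at most two pieces
(a single vertex is short). A relator $R$ is \emph{tangent} to $\gamma_x$
if $R\cap\gamma_x$ is non-empty and not short. The largest level of a
vertex of $R\cap \gamma_x$ is then the \emph{exit level} of $R$.
\end{defi}

A subpath of a short path is short. Moreover, if $R$ is tangent to
$\gamma_x$, then $R\cap\gamma_x$ cannot be covered by one or two other
relators. Hence distinct tangent relators have distinct exit levels. Also,
each vertex of $\gamma_x$ lies in at most two tangent relators, because
among three intervals with a common point one is covered by the other two.

\begin{defi}
An \emph{object} is either a vertex or a relator. For an integer $t$ with
$0<t\leq\abs{x}$, the set $O_t(x)$ consists of the vertex of $\gamma_x$ of
level $t$, together with the first three relators tangent to $\gamma_x$
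whose exit level is at least $t$ (or all of them if there are fewer than
three). Here relators are ordered by exit level. For $t\leq 0$ we set
$O_t(x)=\{o\}$.
\end{defi}

Thus $O_t(x)$ has between one and four elements, each at distance at most
$\abs{x}-t$ from $x$.

Now fix a scale, that is, an integer $r\geq1$. Set $A=2r$ if $\lambda=1/8$,
and $A=\lceil 1/(1-8\lambda)\rceil$ if $\lambda<1/8$.

\begin{lem}
\label{lem:row}
Let $d(x,y)\leq r$, let $o'$ be the last common vertex of $\gamma_x$ and
$\gamma_y$, and suppose that $\abs{o'}<\min(\abs{x},\abs{y})-Ar$. Then
there are vertices $x_1\in\gamma_x$ and $y_1\in\gamma_y$, within distance
$Ar$ of $x$ and $y$ respectively, and a geodesic $\sigma$ of length at most
$r$ between them, with the following property.

The triangle with sides $[o',x_1]\subset\gamma_x$,
$[o',y_1]\subset\gamma_y$ and $\sigma$ bounds a diagram as in (b) which is
a single row of faces $\Pi_1,\ldots,\Pi_m$. That is, $\Pi_1$ contains $o'$,
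$\Pi_m$ contains $\sigma$, and the only interior arcs are $m-1$ disjoint
arcs going from $[o',x_1]$ to $[o',y_1]$, the $j$-th of which separates
$\Pi_j$ from $\Pi_{j+1}$.
\end{lem}

\begin{proof}
Say that a pair of vertices $x_1\in\gamma_x$, $y_1\in\gamma_y$ is
\emph{admissible} if
\[
d(x,x_1)+d(y,y_1)\leq A\,\bigl(r-d(x_1,y_1)\bigr).
\]
The pair $(x,y)$ is admissible. Choose an admissible pair with
$d(x_1,y_1)$ minimal, and a geodesic $\sigma$ from $x_1$ to $y_1$. The
stated bounds on distances hold, and both $x_1$ and $y_1$ lie strictly
beyond $o'$. By minimality:
\begin{itemize}
\item[($*$)] for $\delta\geq 1$, one cannot decrease $d(x_1,y_1)$ by
$\delta$ or more by moving $x_1$ along $\gamma_x$, or $y_1$ along
$\gamma_y$, a distance at most $A\delta$.
\end{itemize}
Since $A\geq1$, this implies that $\sigma$ meets $\gamma_x\cup\gamma_y$
only at its endpoints. So the triangle is an embedded cycle, and a diagram
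$D$ for it, given by~(b), is a topological disk. If $D$ has a single face
we are done. Suppose it has at least two.

Erase the vertices of degree $2$, so that the edges of $D$ are its arcs.
For a face $\Pi$ with $e$ exterior arcs and $i$ interior arcs, put
$\kappa(\Pi)=6-2e-i$. Euler's formula gives
\begin{equation}
\label{eq:euler}
\sum_\Pi\kappa(\Pi)=6+2\sum_v(\deg v-3)\geq 6.
\end{equation}
We bound $\kappa$ face by face. Let $P$ be the perimeter of the face at
hand. Its interior arcs have length less than $\lambda P$, and any geodesic
subpath of its boundary has length at most $P/2$.

If $e=0$ then $i\geq9$ and $\kappa<0$. If $e\geq2$ then $i\geq e$, so
$\kappa\leq0$, with equality only if $e=i=2$. If $e=1$ then $\kappa=4-i\leq
3$, and we say that the face \emph{holds} those corners of the triangle
which lie in the interior of its exterior arc. If it holds no corner, its
exterior arc is geodesic, so that $i\geq5$ and $\kappa<0$.

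Suppose that a face with $e=1$ holds $x_1$ and no other corner. We claim
that $i\geq3$. Its exterior arc consists of a segment $[x_2,x_1]$ of
$\gamma_x$, of length $a\leq P/2$, and an initial segment of $\sigma$, of
length $b\leq r$. If $i\leq2$, the rest of its boundary has length
$c<2\lambda P$. Then $b\geq P/2-c>P/4$, and the integer $\delta=b-c$
satisfies
\[
\delta\geq P/2-2c>(1-8\lambda)P/2\geq0.
\]
Going from $x_2$ along the interior arcs and then along $\sigma$, we get
$d(x_2,y_1)\leq d(x_1,y_1)-\delta$. If $\lambda<1/8$ we have
$a\leq P/2\leq A\delta$. If $\lambda=1/8$ we have
$a\leq P/2<2b\leq 2r\leq A\delta$. Both contradict~($*$). So such a face
has $\kappa\leq1$, and the same goes for $y_1$.

Each corner is held by at most one face. Hence the only way for the sum
in~\eqref{eq:euler} to reach $6$ is that one face with $e=i=1$ holds $o'$,
another one with $e=i=1$ holds both $x_1$ and $y_1$, all other faces have
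$e=i=2$, and all vertices have degree $3$. Interior and exterior arcs then
alternate around each face, so the interior arcs are disjoint chords of the
disk. The dual graph is thus a tree, and having two leaves it is a path.
Each chord separates $o'$ from $\sigma$, so it joins $[o',x_1]$ to
$[o',y_1]$.
\end{proof}

\begin{lem}
\label{lem:meet}
If $d(x,y)\leq r$ and $t\leq\min(\abs{x},\abs{y})-(A+8)r$, then $O_t(x)$
and $O_t(y)$ have a common element.
\end{lem}

\begin{proof}
If $t\leq\abs{o'}$ they share a vertex. Otherwise Lemma~\ref{lem:row}
applies. Let $P_j$ be the perimeter of $\Pi_j$, and $R_j$ a relator
containing its boundary. The face $\Pi_j$ has a \emph{side} on $\gamma_x$,
from level $a_{j-1}$ to level $a_j$, and a side on $\gamma_y$, from level
$b_{j-1}$ to level $b_j$. We have $a_0=b_0<t$ and $a_m,b_m\geq t+8r$.

Each side of $\Pi_j$ has length at most $P_j/2$. If $j<m$, the two sides
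make up all of the boundary but at most two pieces, so each has length more
than $P_j/4$. Each side of $\Pi_m$ has length more than $P_m/2-P_m/8-r$,
hence more than $P_m/4$ provided $P_m\geq8r$.

Let $j\geq1$ be the first index such that $a_j\geq t$ and $b_j\geq t$. If
$j=m$, one side of $\Pi_m$ starts below level $t$, so that $P_m\geq8r$. So
in all cases both sides of $\Pi_j$ have length more than $P_j/4$, and are
not short. Hence $R_j$ is tangent to both geodesics, with exit levels at
least $t$. We show that $R_j\in O_t(x)$. The argument for $y$ is the same.

If $j\geq2$, the chord between $\Pi_{j-1}$ and $\Pi_j$ gives
$\abs{a_{j-1}-b_{j-1}}<P_{j-1}/8$, whence
\[
a_{j-2}<a_{j-1}-P_{j-1}/4<\min(a_{j-1},b_{j-1})<t.
\]
So the segment $I$ of $\gamma_x$ from level $t$ to the exit level of $R_j$
is covered by $R_{j-1}$ and $R_j$, and $R_{j-1}$ meets $\gamma_x$ below
level $t$. If $j=1$, then $I$ is contained in $R_1$.

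Let $R$ be a relator tangent to $\gamma_x$, with exit level at least $t$
and less than that of $R_j$. If $R$ did not contain the vertex of
$\gamma_x$ of level $t$, then $R\cap\gamma_x$ would lie in $I$ and be
covered by at most two relators other than $R$, which is impossible. So $R$
contains that vertex, and there are at most two such $R$.
\end{proof}

This is all we need from small cancellation theory. The next lemma is a
special case of Frankl's inequality~\cite{Fra}. We recall its well-known
proof by polynomials.

\begin{lem}
\label{lem:frankl}
Let $H_1,\ldots,H_N$ and $O_1,\ldots,O_N$ be non-empty sets with at most
four elements each. Suppose that $H_j\cap O_j=\varnothing$ for all $j$, and
that $H_k\cap O_j\neq\varnothing$ for $k>j$. Then $N\leq70$.
\end{lem}

\begin{proof}
We may assume that the elements are real numbers. Let
\[
Q_k(z_1,\ldots,z_4)=\prod_{h\in H_k}\prod_{l=1}^4(z_l-h),
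\]
and let $v_j\in\mathbb{R}^4$ list the elements of $O_j$, with repetitions
if needed. Then $Q_j(v_j)\neq0$, and $Q_k(v_j)=0$ for $k>j$. So the $Q_k$
are linearly independent. They are symmetric polynomials of degree at most
$4$ in each of $4$ variables, and these form a space of dimension
$\binom84=70$.
\end{proof}

\begin{prop}
\label{prop:partition}
Set $L=(A+13)r$. One can attach to each $x\in G$ a probability measure
$\phi(x)=(\phi_\omega(x))_\omega$ on the set of objects, in such a way
that:
\begin{enumerate}
\item if $\phi_\omega(x)>0$ then $d(x,\omega)\leq L$;
\item the support of $\phi(x)$ has at most $142$ elements;
\item $\norm{\phi(x)-\phi(y)}_1\leq 282/r$ whenever $x$ and $y$ are
neighbours.
\end{enumerate}
\end{prop}

\begin{proof}
For integers $t\leq\abs{x}-(A+9)r$ and $0\leq s\leq r+1$, let
$\mathcal{H}_t(x,s)$ be the family of all sets of at most four objects
which meet $O_t(z)$ for every vertex $z$ of the ball $B(x,s)$. For
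$s\leq r$ it contains $O_t(x)$, by Lemma~\ref{lem:meet}.

This family decreases with $s$, and it does so strictly at most $70$ times.
Indeed, let $s_1<\cdots<s_N$ be such that
$\mathcal{H}_t(x,s_j)\neq\mathcal{H}_t(x,s_j+1)$. For each $j$ there are
$H_j\in\mathcal{H}_t(x,s_j)$ and $z_j\in B(x,s_j+1)$ such that $H_j$ misses
$O_t(z_j)$. For $k>j$ we have $z_j\in B(x,s_k)$, so that $H_k$ meets
$O_t(z_j)$. Lemma~\ref{lem:frankl} gives $N\leq70$.

For every non-empty family $\mathcal{H}$ of non-empty finite sets of
objects, choose once and for all an object $\omega(\mathcal{H})$ belonging
to an inclusion-minimal member of $\mathcal{H}$. Pick
$u\in\{0,\ldots,r-1\}$ and $s\in\{1,\ldots,r\}$ uniformly and
independently, and set
\[
t_x=r\left\lfloor\frac{\abs{x}-(A+9)r-u}{r}\right\rfloor,
\qquad
\omega_x=\omega\bigl(\mathcal{H}_{t_x}(x,s)\bigr).
\]
Let $\phi(x)$ be the law of $\omega_x$.

By inclusion-minimality, $\omega_x$ belongs to $O_{t_x}(z)$ for some
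$z\in B(x,s)$. Since $\abs{x}-t_x\leq(A+11)r$, we get
$d(x,\omega_x)\leq r+\abs{z}-t_x\leq L$, which is~(1). The integer $t_x$
takes at most two values, and for each of them the family takes at most
$71$ values, which gives~(2).

Let $x$ and $y$ be neighbours. Then $t_x=t_y$ except for at most one value
of $u$. Suppose that $t_x=t_y=t$. Both $B(x,s)$ and $B(y,s)$ lie between
$B(x,s-1)$ and $B(x,s+1)$. So $\omega_x=\omega_y$ as soon as
$\mathcal{H}_t(x,s-1)=\mathcal{H}_t(x,s+1)$, and this fails for at most
$140$ values of $s$. Hence $\omega_x\neq\omega_y$ with probability at most
$141/r$, which gives~(3).
\end{proof}

A nearest-point projection onto a relator may jump by as much as the
distance to this relator. We replace it with a Lipschitz map. Here a
relator is viewed as a metric graph with edges of length $1$.

\begin{lem}
\label{lem:retract}
Let $R$ be a relator of girth at least $30L$. One can attach to each vertex
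$x$ with $d(x,R)\leq L$ a point $p_R(x)\in R$, so that
\[
d_R(p_R(x),p_R(y))\geq d(x,y)-10L
\]
for all such $x,y$, and $d_R(p_R(x),p_R(y))\leq2$ if they are neighbours.
\end{lem}

\begin{proof}
For $p\in R$ put
\[
F_x(p)=\max_z\,\bigl(d_R(p,z)-2\,d(x,z)\bigr),
\]
where $z$ runs over the vertices of $R$, and let $p_x=p_R(x)$ be a point
where $F_x$ is minimal.

Let $z_x$ be a vertex of $R$ nearest to $x$. Its term in the maximum is at
least $d_R(p,z_x)-2L$. If $d_R(z,z_x)=\ell$, then $d(x,z)\geq\ell-L$
by~(a), so the term of $z$ is at most $d_R(p,z_x)+2L-\ell$. Therefore the
maximum is attained only by vertices within $4L$ of $z_x$. The same bounds
give $F_x(z_x)\leq2L$, and hence $d_R(p_x,z_x)\leq4L$. As
$d_R(z_x,z_y)\geq d(x,y)-2L$, the first inequality follows.

Let $x$ and $y$ be neighbours, so that $d_R(z_x,z_y)\leq3L$. The ball $T$
of radius $7L$ about $z_x$ in $R$ contains $p_x$, $p_y$ and all the
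vertices which matter for $F_x$ and $F_y$. By the girth assumption, $T$ is
a convex subtree of $R$. We claim that
\[
F_x(q)\geq F_x(p_x)+d_R(p_x,q)\qquad\text{for all }q\in T.
\]
Indeed, let $q\neq p_x$. Some vertex $z$ attaining the maximum at $p_x$
does not lie in the direction of $q$, for otherwise a small move towards
$q$ would decrease $F_x$. For this $z$ we have
$d_R(q,z)=d_R(q,p_x)+d_R(p_x,z)$, whence the claim. The same holds for $y$.
Adding the two inequalities for $q=p_y$ and $q=p_x$, and using
$\abs{F_x-F_y}\leq2$, we get $2\,d_R(p_x,p_y)\leq4$.
\end{proof}

\begin{proof}[Proof of the theorem]
We use two standard constructions (see~\cite[Chapters~II.1 and~II.3]{BH}).
The $\ell^2$-product of a countable family of pointed Hadamard spaces is a
Hadamard space. The Euclidean cone over a finite metric graph whose
embedded cycles have length at least $2\pi$ is a Hadamard space. In such a
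cone, write $a\cdot p$ for the point at distance $a$ from the apex in the
direction $p$. If $p$ and $q$ are at distance $\theta$ in the graph, then
\begin{equation}
\label{eq:cone}
\begin{aligned}
d(a\cdot p,b\cdot q)&\leq\abs{a-b}+\theta\min(a,b),\\
d(a\cdot p,b\cdot q)&=a+b\quad\text{if }\theta\geq\pi.
\end{aligned}
\end{equation}

We first work at the scale $r$. Call an object \emph{large} if it is a
relator of girth at least $30L$. For a large object $\omega$, let
$C_\omega$ be the cone over $\omega$ with all lengths divided by $4L$. It
is a Hadamard space, since $30/4>2\pi$. For any other object, let
$C_\omega=[0,\infty)$. Let $X_r$ be the $\ell^2$-product of the
$C_\omega$, pointed at their apices. Define $\Phi_r:G\to X_r$ by taking as
$\omega$-coordinate of $\Phi_r(x)$ the point
$\phi_\omega(x)\cdot p_\omega(x)$ if $\omega$ is large, and the number
$\phi_\omega(x)$ otherwise. When $\phi_\omega(x)=0$ this is the apex, and
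otherwise $p_\omega(x)$ is defined by Proposition~\ref{prop:partition}(1).

If $x$ and $y$ are neighbours, the angles to be used in~\eqref{eq:cone} are
at most $2/(4L)\leq1/r$. Summing over $\omega$ we get
$d(\Phi_r(x),\Phi_r(y))\leq283/r$. Hence for all $x$ and $y$,
\begin{equation}
\label{eq:upper}
d(\Phi_r(x),\Phi_r(y))\leq\frac{283}{r}\,d(x,y).
\end{equation}

Now set $M(r)=23L+\Delta(30L)$, and suppose that $d(x,y)>M(r)$. Let
$\omega$ be an object for which $\phi_\omega(x)$ and $\phi_\omega(y)$ are
both positive. Its diameter exceeds $\Delta(30L)$, so it is large. By
Lemma~\ref{lem:retract}, the angle between $p_\omega(x)$ and $p_\omega(y)$
is at least $13/4>\pi$. So for every object $\omega$, the two
$\omega$-coordinates are at distance $\phi_\omega(x)+\phi_\omega(y)$. By
Proposition~\ref{prop:partition}(2) and the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:lower}
d(\Phi_r(x),\Phi_r(y))\geq\norm{\phi(x)}_2\geq\frac1{\sqrt{142}}
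\geq\frac1{12}\qquad\text{if }d(x,y)>M(r).
\end{equation}

We now let the scale vary. For $n\geq1$, multiply the metric of $X_{2^n}$
by $2^n/n$ and take $\Phi_{2^n}(o)$ as base point. Let $X$ be the
$\ell^2$-product of these spaces, and let $f=(\Phi_{2^n})_{n\geq1}$.
By~\eqref{eq:upper} and the convergence of $\sum1/n^2$, this is a
well-defined Lipschitz map from $G$ to $X$. By~\eqref{eq:lower},
\[
d(f(x),f(y))\geq\frac{2^n}{12n}\qquad\text{if }d(x,y)>M(2^n).
\]
This proves~(1).

Under the assumptions of~(2), the constant $A$ does not depend on $r$, and
$\Delta(g)$ is at most a constant times $g$. So $M(r)\leq C'r$ for some
constant $C'$. Taking the largest $n$ such that $C'2^n<d(x,y)$ gives~(2).

In~(3), one implication follows from~(a). For the other, suppose that the
relators $R$ have uniform coarse embeddings $h_R$ into Hilbert space. Fix
$r$, and for $d(x,R)\leq L$ let $z_x$ be a vertex of $R$ nearest to $x$.
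Gaussian kernels being positive definite, for any $\varepsilon>0$ there are
unit vectors $u_R(x)$ in a Hilbert space such that
\[
\langle u_R(x),u_R(y)\rangle
=\exp\bigl(-\varepsilon\norm{h_R(z_x)-h_R(z_y)}^2\bigr).
\]
For neighbours $x,y$ we have $d_R(z_x,z_y)\leq3L$. So we can choose
$\varepsilon$, independently of $R$, such that
$\norm{u_R(x)-u_R(y)}\leq1/r$ for neighbours. There is then $M'(r)\geq 2L$,
independent of $R$, such that $\langle u_R(x),u_R(y)\rangle\leq1/2$
whenever $d(x,y)>M'(r)$. For a vertex $\omega$ put
$u_\omega=1\in\mathbb{R}$. The map
$\Phi_r(x)=\bigoplus_\omega\phi_\omega(x)u_\omega(x)$ takes values in a
Hilbert space and satisfies~\eqref{eq:upper}. Since
$a^2+b^2-ab\geq(a^2+b^2)/2$, it sends points at distance more than $M'(r)$
to points at distance at least $1/12$. We combine the scales as before.
\end{proof}

\section{Further remarks}

\begin{rem}
\label{rem:sixth}
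The constant $1/8$ is used only in Lemmas~\ref{lem:row}
and~\ref{lem:meet}. Between $1/8$ and $1/6$, a face with one geodesic
exterior arc may have just four interior arcs. A thin triangle may then
contain a long double row of faces~\cite{Str}, and its two long sides need
not run along a common relator. We expect the theorem to hold under
$Gr'(1/6)$, but do not prove it.
\end{rem}

\begin{rem}
Some assumption on the components is needed. The Cayley graph of any group
has no pieces, since its label-preserving automorphisms are transitive on
vertices. So if infinite components were allowed, item~(1) would be the
assertion that every finitely generated group embeds coarsely into a
Hadamard space. Note also that the random labellings of~\cite{G3} are not
reduced, and lead to an iterated form of small cancellation which our
theorem does not cover.
\end{rem}

\begin{rem}
The embedding depends on the base point $o$ and does not come from an
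action of $G$. For Hilbert space this cannot be helped, since finite
labelled graphs may define infinite groups with property~$(T)$
(see~\cite{G3,Oll}). We do not know whether all the groups in
Theorem~\ref{thm:main} act properly on Hadamard spaces.
\end{rem}

\end{document}
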